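# The normal form at the critical line soliton of the Zakharov–Kuznetsov equation: energy space, optimal localization, and long-time asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelinovsky derived a cubic normal form for well-prepared, exponentially localized perturbations of the critical line soliton of the Zakharov–Kuznetsov equation on a cylinder. We prove that a forced version of it holds for all time in a full neighbourhood in the energy space. The unforced normal form holds for all time if the perturbation lies in $L^2$ with weight $(1+x_+)^s$, $s>1/2$, and it fails for $s=1/2$. For exponentially localized perturbations we classify the long-time behaviour, with rates. At the threshold the modulation decays like $t^{-1/2}$ with a universal constant, and the soliton acquires a logarithmic shift.

## 1. Introduction

We consider
$$u_t+\partial_x(\Delta u+6u^2)=0,\qquad (x,y)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z).\tag{1}$$
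Integrals are taken with respect to $dx\,dy/2\pi$. We write $\langle f,g\rangle=\int fg$ and $\|\cdot\|$ for the $L^2$ norm. Equation (1) is globally well posed in $H^1$ [MP], and it conserves
$$E(u)=\int\left(\tfrac12|\nabla u|^2-2u^3\right),\qquad P(u)=\tfrac12\int u^2 .$$
The line soliton $Q_c=c\operatorname{sech}^2(\sqrt c\,x)$ travels with speed $4c$. It is unstable exactly when $c>c_*=1/5$ [Y1]. Put
$$Q=Q_{c_*},\quad \psi=\operatorname{sech}^3(\sqrt{c_*}\,x),\quad Z_b=(be^{iy}+\bar be^{-iy})\psi,\quad L=-\partial_x^2+4c_*-12Q .$$
The two lowest eigenvalues of $L$ are $-1$ and $0$, with eigenfunctions $\psi$ and $Q'$. Fix $\mu\in(0,1/5]$ and set
$$X^j=\{f:e^{\mu x}f\in H^j\},\qquad X=X^0,\qquad [f]_s=\|(1+x_+)^sf\|.$$

### Previous results

The main theorem of Pelinovsky [P] concerns data $Q+Z_\varepsilon+O(\varepsilon^2)$, with the error measured in $H^1\cap X^1$. It states that, up to translation in $x$, the solution equals $Q+Z_{B(t)}+O_{H^1}(\varepsilon^2)$ for all $t\ge0$, where
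$$\dot B=\lambda_*(c_+-c_*)B+\gamma|B|^2B\tag{NF}$$
for some $c_+=c_*+O(\varepsilon^2)$. The coefficients can be written as
$$\lambda_*=\frac{128\sqrt{c_*}}{3\pi^2},\quad \gamma=-\lambda_*\Big(K-\frac{20}3\Big),\quad K=\frac{120}7-\frac{27}2\sqrt{c_*}\,\langle\psi^2,(L+4)^{-1}\psi^2\rangle .$$
Convergence in $X^1$ to a travelling wave is left open in the last remark of [P, §2]. Bahri and Hajaiej [BH] carry the derivation over to higher powers, under the same hypotheses on the data. Their paper also has an appendix on the quadratic case, which I have not seen.

The strongest result in the energy space is due to Yamazaki [Y1]. He proves that $Q$ is orbitally stable, and that nearby solutions approach a line soliton or a transversely modulated solitary wave on half-cylinders moving to the right. This convergence has no rate and holds modulo time-dependent translations in both $x$ and $y$. He also constructs local centre-stable manifolds of the unstable line solitons [Y2, Y3].

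### New results

Throughout, $0<\varepsilon\le\varepsilon_0$ with $\varepsilon_0$ small, and $u$ solves (1) with
$$u_0=Q+Z_{b_0}+q,\qquad |b_0|\le\varepsilon,\qquad \|q\|_{H^1}\le\varepsilon^2.\tag{H}$$
Since $b_0=0$ is allowed, (H) covers a full $H^1$ neighbourhood of $Q$. We define $c_+$ explicitly by $P(Q_{c_+})=P(u_0)$. Let $W$ be the small solution of (1) with $W(0)=q$.

The number $\varepsilon_0$ and all constants depend only on $\mu$. The only exception is that $O(\cdot)$ terms describing $t\to\infty$ may depend on the solution.

**Theorem 1 (energy space).** *Under (H) there are $C^1$ functions $a(t)\in\mathbb R$ and $b(t)\in\mathbb C$ with $|a(0)|+|b(0)-b_0|\le C\varepsilon^2$ such that, for all $t\ge0$,*
$$\|u(t,\cdot+a(t))-Q-Z_{b(t)}\|_{H^1}+|\dot a-4c_*|\le C\varepsilon^2,$$
$$\dot b=\big(\lambda_*(c_+-c_*)+\gamma|b|^2+h\big)b+f+\rho,\qquad f(t)=\frac{96}{5\pi^2}\big\langle W(t,\cdot+a(t)),Q\psi e^{-iy}\big\rangle .$$
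*Here $h$ is real, and on $[0,\infty)$*
$$\|f\|_{L^2}\le C\|q\|,\qquad \|\rho\|_{L^2}\le C\varepsilon^3,\qquad \|h\|_{L^\infty}\le C\varepsilon^4 .$$

**Theorem 2 (unforced normal form).** *Assume (H) and $[q]_s<\infty$ for some $s>1/2$. Then (NF) has a solution $B$ with*
$$|B(0)-b_0|+\sup_{t\ge0}\|u(t,\cdot+a(t))-Q-Z_{B(t)}\|_{H^1}\le C\varepsilon^2+C_s[q]_s .$$
*Moreover, $u(t,\cdot+a(t))$ converges in $L^2_{\rm loc}$, with no translation in $y$, to a travelling wave profile $\Phi_\infty$. Write $4c_\infty$ for its speed and $P(Q_{c_*+\sigma_\infty})$ for its momentum. Then*
$$-C\varepsilon^4\le\sigma_\infty-(c_+-c_*)\le0 .$$

This contains the approximation in [P, Theorem 1]; see the end of §5.

**Theorem 3 (the exponent $1/2$ is optimal).** *There is a fixed $q_1\in H^\infty$ with $[q_1]_{1/2}<\infty$ such that, for $u_0=Q+Z_\varepsilon+\alpha q_1$ and any $0<\alpha\le\varepsilon^3$,*
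$$\lim_{t\to\infty}|b(t)|\ge\varepsilon/C,\qquad \arg b(t)=\log\log\log t+O(1).$$
*Every $y$-translate of one modulated wave is an $L^2_{\rm loc}$ limit point of $u(t,\cdot+a(t))$. Every solution $B$ of (NF), with any value of $c_+$, satisfies*
$$\limsup_{t\to\infty}\ \inf_{a'\in\mathbb R}\|u(t,\cdot+a')-Q-Z_{B(t)}\|\ge\varepsilon/C .$$

In particular, the transverse translation in Yamazaki's theorem cannot in general be taken constant.

**Theorem 4 (classification).** *Assume (H) and $q\in X$, with no smallness in $X$. Let $d(t)=\|u(t,\cdot+a(t))-\Phi_\infty\|_{X^1}$. Exactly one of the following holds as $t\to\infty$.*

1. *$\sigma_\infty<0$, $\Phi_\infty$ is a stable line soliton, and $d=O(e^{-(1-C\varepsilon)\lambda_*|\sigma_\infty|t})$.*
2. *$\sigma_\infty>0$, $\Phi_\infty$ is a modulated wave, and $d=O(e^{-(2-C\varepsilon)\lambda_*\sigma_\infty t})$.*
3. *$\Phi_\infty=Q$, $d=O(t^{-1/2})$, and for some constants $\theta_\infty,a_\infty$,*
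$$u(t,\cdot+a(t))=Q+\sqrt{\frac2{|\gamma|t}}\,\cos(y+\theta_\infty)\,\psi+O_X(t^{-1}),$$
$$a(t)=4c_*t+\frac{40}{3|\gamma|}\log t+a_\infty+O(t^{-1/2}).$$
4. *$\sigma_\infty\ge0$, $\Phi_\infty$ is a line soliton, and $d=O(e^{-\nu t})$, where $\nu>0$ depends only on $\mu$.*

*In cases 1, 2 and 4, $a(t)-4c_\infty t$ converges at the stated rate. Furthermore:*

*(a) For fixed $q$ with $\|q\|_{X^1}\le\varepsilon^2$, case 4 occurs for at most one $b_0$, and then $|b_0|\le C\varepsilon^2$.*

*(b) For every small $b_0\neq0$ there is $c=c_*-\frac{16}3|b_0|^2+O(|b_0|^4)$ such that $u_0=Q_c+Z_{b_0}$ is in case 3.*

This proves the convergence in $X^1$ anticipated in [P] and gives a selection rule. Case 1 holds whenever $c_+<c_*$. In the setting of (a), case 2 holds whenever $c_+>c_*+C\varepsilon^4$, except for at most one $b_0$.

### Methods and credit

We use the weighted spaces of Pego and Weinstein [PW], Martel's virial identity [Ma], and the monotonicity formula of Kato and Martel–Merle [Ka, MM]. We also use Mizumachi's device of subtracting a small free solution, in the form of [MT]. Section 3 follows [P, Y1], and the sign $\gamma<0$ is not new: it is equivalent to an inequality in [Y1, Proposition 1.3]. A precedent for Theorem 3 is the divergent longitudinal shift for KdV in [MM].

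We do not use the theorem of [P]. Its proof relies on coercivity of $L+1$ under the constraint $\langle\eta,\cdot\rangle=0$, where $\eta=\int_{-\infty}^x\psi$ [P, Lemma 3.3]. That coercivity fails. Indeed, for $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$ and suitable bounded $\kappa_j$, the functions $\psi-\kappa_jj^{-1}\varphi(x/j)$ satisfy the constraint and tend to $\psi$ in $H^1$. Long waves of this kind drive Theorem 3.

We shall use the notation
$$\mathcal L=L-\partial_y^2,\qquad \|f\|_{\rm loc}=\|e^{-\mu|x|}f\|,\qquad m_0=\langle\eta,\psi\rangle=\tfrac{5\pi^2}8,\qquad m_1=m_0/\|\psi\|^2 .$$
Since $\|\psi\|^2=\frac{16}3\sqrt{c_*}$, we have $\lambda_*=5/m_1$.

## 2. Linear estimates

The embeddings $H^1\subset L^4$ and $L^{4/3}\subset H^{-1/2}$ give
$$\|\partial_x(fg)\|_{X^{j-3/2}}\lesssim\|f\|_{H^1}\|g\|_{X^j},\qquad j=0,1.\tag{2}$$

**Lemma 5.** *The operator $A=\partial_x\mathcal L$ generates a $C_0$ semigroup on $X$. It commutes with a bounded projection $\Pi$ whose kernel is*
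$$\mathcal N=\operatorname{span}\{Q',\ \partial_cQ,\ \psi\cos y,\ \psi\sin y\},$$
*and $A^2=0$ on $\mathcal N$. For some $\nu\in(0,\mu/4]$,*
$$\|\Pi e^{tA}\|_{X\to X}\lesssim e^{-2\nu t},\qquad \|\Pi e^{tA}\|_{X^{-3/2}\to X}\lesssim t^{-3/4}e^{-2\nu t}.$$
*The projection $1-\Pi$ extends boundedly to $X^{-3/2}$.*

*Proof.* Write $A=A_0+A_1$, with $A_0=\partial_x(-\Delta+4c_*)$ and $A_1=-12\partial_x(Q\,\cdot)$. After conjugation by $e^{\mu x}$, the symbol of $A_0$ has real part $-\mu(3\xi^2+k^2+4c_*-\mu^2)$. Hence
$$\|e^{tA_0}\|_{X^j\to X^{j+l}}\lesssim t^{-l/2}e^{-\mu t/2},\qquad 0\le l\le2.\tag{3}$$
For $t>0$ the operator $A_1e^{tA_0}$ is compact, norm continuous in $t$, and of norm $O(t^{-1/2})$. By the Miyadera–Voigt theorem [EN, III.3.16], $A$ generates a semigroup, and
$$e^{tA}-e^{tA_0}=\int_0^te^{(t-\tau)A}A_1e^{\tau A_0}\,d\tau$$
is compact. So the semigroup is quasi-compact. By [EN, V.3.7], the spectrum of $A$ in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace.

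We find these eigenvalues in each Fourier mode $e^{iky}$. For $k=0$, the only one is $0$, with algebraic multiplicity two and generalized eigenfunctions $Q'$ and $\partial_cQ$ ([PW]; see [MT, Proposition 2.1]).

Let $k\ne0$ and $\operatorname{Re}\lambda\ge0$. Suppose that $0\ne U\in X$ solves $V'=\lambda U$, where $V=(L+k^2)U$. Put $\kappa=4c_*+k^2$. The coefficients of this ODE converge exponentially at $\pm\infty$, and the limiting characteristic equation is $\zeta(\kappa-\zeta^2)=\lambda$.

There is no root with $-\mu\le\operatorname{Re}\zeta<0$, because the left side has negative real part there. An imaginary root $\zeta=i\xi$ exists only if $\lambda=i\xi(\kappa+\xi^2)$, and it is then unique and simple. Thus $U$ decays exponentially at $+\infty$. At $-\infty$ it equals $\alpha e^{i\xi x}$ plus an exponentially small term, with $\alpha=0$ if $\operatorname{Re}\lambda>0$. The same holds for derivatives.

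If $\operatorname{Re}\lambda>0$, then
$$0=\operatorname{Re}\int V'\bar V=\operatorname{Re}\lambda\,\langle(L+k^2)U,\bar U\rangle.$$
Since $L+k^2\ge0$, this gives $V=0$.

If $\lambda=i\omega$, then $|V|^2+2\omega\operatorname{Im}(\bar UU')$ is constant in $x$. Its limits at $+\infty$ and $-\infty$ are $0$ and $|\alpha|^2(\kappa+\xi^2)(\kappa+3\xi^2)$, so $\alpha=0$. Now $(L+k^2)V'=i\omega V$. With $\phi=\tanh(\sqrt{c_*}x)$, integration by parts gives
$$0=-2\operatorname{Re}\int\phi\,\bar V\,(L+k^2)V'=\int\phi'\Big(3\big|V'+2\sqrt{c_*}\,\phi V\big|^2+k^2|V|^2\Big).$$
Again $V=0$.

In both cases it follows that $\lambda=0$, $k=\pm1$ and $U\in\mathbb C\psi$. There is no Jordan chain, since $\eta$ annihilates the range of $\partial_x(L+1)$ and $\langle\eta,\psi\rangle\ne0$.

Finally, (3), Duhamel's formula and the singular Gronwall inequality give $\|e^{tA}\|_{X^{-3/2}\to X}\lesssim t^{-3/4}$ for $t\le1$. The remaining claims follow from the semigroup property. ∎

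By (3) and Gronwall's inequality, solutions of $v_t=Av+F$ with $F\in L^\infty_{\rm loc}(X^{-3/2})$ are unique in $L^\infty_{\rm loc}(X)$. They are therefore given by Duhamel's formula.

**Lemma 6.** *Let $u_1,u_2$ solve (1) with data in a fixed bounded subset of $H^1$. If $D=u_1-u_2$ has $D(0)\in X$, then*
$$\|D(t)\|_X+t^{1/2}\|D(t)\|_{X^1}\lesssim\|D(0)\|_X,\qquad 0<t\le1 .$$

*Proof.* Suppose first that both data lie in $X$. Then the left side is bounded on $(0,1]$ by [Y1, Proposition 2.2]. The difference solves $D_t+\partial_x\Delta D=-6\partial_x((u_1+u_2)D)$. By (2) and (3), for $j=0,1$,
$$\|D(t)\|_{X^j}\lesssim t^{-j/2}\|D(0)\|_X+\int_0^t(t-\tau)^{-3/4}\|D(\tau)\|_{X^j}\,d\tau .$$
Gronwall's inequality gives the claim. In general, approximate $u_2(0)$ in $H^1$ by compactly supported data while keeping $D(0)$ fixed. Then use continuity of the flow and Fatou's lemma. ∎

## 3. Profiles and modulation

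Let $Y^j$ be the space of functions that are even in $x$ and satisfy $\cosh(2\mu x)f\in H^j$.

**Lemma 7.** *For small $(b,\sigma)\in\mathbb C\times\mathbb R$ there are $\Phi_{b,\sigma}\in Y^6$ and real numbers $\Lambda(|b|^2,\sigma)$ and $\hat c(|b|^2,\sigma)$, all real analytic in their arguments, such that*
$$E'(\Phi)+4\hat c\,\Phi=-m_1Z_{\Lambda b},\qquad P(\Phi)=P(Q_{c_*+\sigma}),\qquad \Phi-Z_b\perp\psi e^{\pm iy}.\tag{4}$$
*Moreover $\Phi_{0,\sigma}=Q_{c_*+\sigma}$, $\Phi_{b,\sigma}=Q+Z_b+O(|b|^2+|\sigma|)$, and*
$$\Lambda=\lambda_*\sigma+\gamma|b|^2+O(|b|^4+\sigma^2),\qquad \hat c=c_*+\sigma+\tfrac{20}3|b|^2+O(|b|^4+\sigma^2).\tag{5}$$
*Also $\frac{152}{11}\le K\le\frac{120}7$, so $\gamma<0$.*

*Proof.* Since $4\mu^2<4c_*$, the operator $\mathcal L:Y^6\to Y^4$ is Fredholm of index zero. Its kernel is $\{Z_b\}$, and its range is the orthogonal complement of the kernel. The implicit function theorem gives a unique analytic $\Psi(b,c)$ near $Q$ with $\Psi-Z_b\perp\psi e^{\pm iy}$ and $E'(\Psi)+4c\Psi\in\ker\mathcal L$.

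By translation and reflection symmetry in $y$, we have $E'(\Psi)+4c\Psi=g(|b|^2,c)Z_b$ with $g$ real and analytic. Uniqueness gives $\Psi(0,c)=Q_c$. Expanding,
$$\Psi=Q_c+Z_b+|b|^2p_0+2\operatorname{Re}(b^2e^{2iy})p_2+O(|b|^3+|b||c-c_*|),$$
where $Lp_0=12\psi^2$ and $(L+4)p_2=6\psi^2$. Explicitly,
$$p_0=-15\operatorname{sech}^2(\sqrt{c_*}x)+\tfrac{15}2\operatorname{sech}^4(\sqrt{c_*}x),$$
and
$$\sqrt{c_*}\langle\psi^2,p_0\rangle=-\tfrac{160}{21},\qquad \langle Q,p_0\rangle=-12\sqrt{c_*},\qquad \sqrt{c_*}\|\psi^2\|^2=\tfrac{512}{693}.$$
The last identity and $L+4\ge3$ give the bounds on $K$.

The lowest eigenvalue of $-\partial_x^2+4c-12Q_c$ is $-5c$, so $\langle(4-12\partial_cQ)\psi,\psi\rangle=-5\|\psi\|^2$. Pair the equation with $\psi e^{-iy}$. Up to errors $O(|b|^4+|c-c_*|^2)$, we obtain
$$g=-5(c-c_*)-\frac{12\langle\psi^2,p_0+p_2\rangle}{\|\psi\|^2}|b|^2=-5\big(c-c_*-K|b|^2\big).$$
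Since $\partial_cP(Q_c)=\sqrt c$, we have to the same accuracy
$$P(\Psi)=P(Q)+\sqrt{c_*}\big(c-c_*-\tfrac{20}3|b|^2\big).$$
Solve $P(\Psi)=P(Q_{c_*+\sigma})$ for $c=\hat c$, and put $\Lambda=-g/m_1$. ∎

When $\Lambda b=0$, $\Phi_{b,\sigma}$ is a travelling wave of speed $4\hat c$. The *modulated waves* are those with $b\ne0$. They have $\sigma>0$ and $|\gamma||b|^2=\lambda_*\sigma+O(\sigma^2)$. Rotating $b$ translates them in $y$.

**Lemma 8.** *Under (H) there are $C^1$ functions $a,\beta,\sigma$ on $[0,\infty)$ such that*
$$u(t,\cdot+a)=\Phi+z,\qquad \Phi=\Phi_{\beta,\sigma},\qquad z\perp Q',\ \psi e^{\pm iy},\ \Phi .$$
*They satisfy $|a(0)|+|\beta(0)-b_0|\lesssim\varepsilon^2$ and*
$$|\beta|\lesssim\varepsilon,\qquad \|z\|_{H^1}+|\sigma|\lesssim\varepsilon^2,\qquad 0\le c_+-c_*-\sigma\lesssim\varepsilon^4.\tag{6}$$
*With $G=\Lambda(|\beta|^2,\sigma)\beta$ and $\omega=\dot a-4\hat c(|\beta|^2,\sigma)$,*
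$$|\dot\beta|+|\omega|\lesssim|G|+\|z\|_{\rm loc},\qquad |\dot\sigma|\lesssim(|G|+\|z\|_{\rm loc})^2.\tag{7}$$

*Proof.* The pairing between $\mathcal N$ and $\operatorname{span}\{Q',Q,\psi\cos y,\psi\sin y\}$ is nondegenerate. So the implicit function theorem gives the decomposition as long as $u$ stays near the translates of $Q$. The parameters are $C^1$ functions of $u\in H^{-2}$, hence of $t$. The bounds at $t=0$ follow from $u_0=\Phi_{b_0,0}+O(\varepsilon^2)$.

Conservation of momentum gives $P(Q_{c_+})=P(Q_{c_*+\sigma})+\frac12\|z\|^2$, and $c_+-c_*=O(\varepsilon^2)$.

Let $S=E+4c_*P$. Since $S'(Q)=0$, $\mathcal LZ_{b_0}=0$ and $\int Z_{b_0}^3=0$, we have $S(u_0)-S(Q)=O(\varepsilon^4)$. For real $\beta$, (4) gives $\partial_\beta S(\Phi_{\beta,\sigma})=-2m_0\Lambda\beta$. Therefore
$$S(\Phi)-S(Q)=\tfrac12m_0|\gamma||\beta|^4+O(\sigma^2+|\sigma||\beta|^2+|\beta|^6).$$
Also $\langle S'(\Phi),z\rangle=0$, by (4) and the orthogonality conditions.

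The form of $\mathcal L$ is $H^1$-coercive on $\{Q,Q',\psi e^{\pm iy}\}^\perp$. In the zero Fourier mode this is the classical KdV result [We]. In the other modes it follows from the spectrum of $L$. Coercivity persists when $Q$ is replaced by the nearby $\Phi$. Conservation of $S$ now gives
$$|\beta|^4+\|z\|_{H^1}^2\lesssim\varepsilon^4+\sigma^2\lesssim\varepsilon^4+\|z\|^4 .$$
A continuity argument proves (6) for all $t\ge0$.

With $\Gamma=\partial_t\Phi-\omega\Phi_x$, the equation for $z$ is
$$z_t+\Gamma=\partial_x\big[(-\Delta+\dot a-12\Phi)z-6z^2-m_1Z_G\big].\tag{8}$$
Differentiating the orthogonality conditions, and using the same nondegenerate pairing, gives $|\dot\beta|+|\dot\sigma|+|\omega|\lesssim|G|+\|z\|_{\rm loc}$.

To improve the bound on $\dot\sigma$, pair (8) with $\Phi$. By (4), $(-\Delta+4\hat c-12\Phi)\Phi_x=-m_1\partial_xZ_G$. By parity, $\langle Z_G,\Phi_x\rangle=0$. Hence
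$$\sqrt{c_*+\sigma}\;\dot\sigma=\langle z,\Gamma+m_1\partial_xZ_G\rangle+6\langle z^2,\Phi_x\rangle ,$$
which completes (7). ∎

In particular, $\dot a=4/5+O(\varepsilon^2)$.

## 4. Reduction to an ordinary differential equation

### The free wave

The conservation laws give $\|W(t)\|_{H^1}\lesssim\varepsilon^2$. Define
$$w(t)=W(t,\cdot+a(t)),\qquad N(t)=\|w(t)\|_{\rm loc},\qquad J_j(t)=t^{-3/4}e^{-j\nu t},$$
$$n(t)=\varepsilon^2e^{-\nu t}+N(t)+(J_1*N)(t),$$
where convolutions are over $[0,t]$. We shall use the elementary bounds
$$J_1*J_2\lesssim J_1,\qquad J_1*e^{-2\nu t}\lesssim e^{-\nu t},\qquad \int_t^\infty J_j\lesssim J_j(t).\tag{9}$$

**Lemma 9.** *We have $\|N\|_{L^2}\lesssim\|q\|$, $\|n\|_{L^2}+\|n\|_{L^\infty}\lesssim\varepsilon^2$, and $n(t)\to0$. For $s>1/2$,*
$$\|n\|_{L^1}\le C\varepsilon^2+C_s[q]_s.$$
*If $q\in X$, then $n(t)+\|w(t)\|_X\lesssim(\varepsilon^2+\|q\|_X)e^{-\nu t}$.*

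*Proof.* Let $\chi=1+\tanh\mu x$, so that $|\chi''|\le2\mu\chi'$ and $\chi'''\le4\mu^2\chi'$. Evaluate these weights at $x-\xi(t)$, where $\dot\xi\ge1/4$. Kato's identity, justified for $H^1$ solutions by mollification, reads
$$\frac d{dt}\int W^2\chi=-\int(3W_x^2+W_y^2+\dot\xi W^2)\chi'+\int W^2\chi'''+8\int W^3\chi'.$$
The cubic term is at most
$$8\|W\|\,\|W\sqrt{\chi'}\|_{L^4}^2\lesssim\varepsilon^2\int(|\nabla W|^2+W^2)\chi'.$$
Since $4\mu^2\le4/25$, it follows that
$$\frac d{dt}\int W^2\chi\le-\frac1{20}\int W^2\chi'.\tag{10}$$
Fix $t$. Take $\xi(\tau)=a(\tau)+(t-\tau)/2$ for $\tau\le t$, and $\xi=a$ afterwards. Then
$$N(t)^2+\int_t^\infty N^2\lesssim\int q^2\chi(x-t/2).$$
This proves the first three claims.

Multiplying by $(1+t)^{2s-1}$ and integrating gives $\int(1+t)^{2s}N^2\,dt\le C_s[q]_s^2$. The $L^1$ bound follows by Cauchy–Schwarz.

Finally, replace $\xi$ by $\xi+R$, and note that $e^{2\mu R}\chi(x-R)\uparrow2e^{2\mu x}$ as $R\to\infty$. This gives $\|w(t)\|_X\lesssim e^{-\mu t/2}\|q\|_X$. The last claim follows from (9). ∎

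### The reduced system

Put $v=z-w$. Since $u_0-q\in X$, Lemma 6 gives $v\in L^\infty_{\rm loc}([0,\infty);X)$. Lemma 8 gives $\|v(0)\|_X\lesssim\varepsilon^2$. We can therefore define
$$b=\beta+m_0^{-1}\langle v,\eta e^{-iy}\rangle .$$
From now on we write
$$r=|b|,\qquad \Lambda=\Lambda(r^2,\sigma),\qquad \ell=|\Lambda| .$$

**Proposition 10.** *We have $r\lesssim\varepsilon$ and $\ell\lesssim\varepsilon^2$. With $f$ as in Theorem 1,*
$$|b-\beta|+\|v\|_X+|\dot a-4\hat c(r^2,\sigma)|\lesssim\ell r+n,\qquad |\dot\sigma|\lesssim(\ell r+n)^2,\tag{11}$$
$$\dot b=\Lambda b+f+\rho,\qquad |f|\lesssim N,\qquad |\rho|\lesssim(r+\ell+n)(\ell r+n).\tag{12}$$

Apart from $n$, all these errors vanish on the travelling waves. This is what allows estimates on infinite time intervals.

*Proof.* Subtracting the equation for $w$ from (8) gives
$$v_t=Av-\Gamma+\partial_x\big[-m_1Z_G-12Qw+R\big],\tag{13}$$
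$$R=(\dot a-4c_*)v-12(\Phi-Q)z-6(z+w)v.$$
Let $M=\|v\|_X+|G|+N$ and $\delta=|\beta|+|\sigma|\lesssim\varepsilon$. By (2), (6) and (7),
$$\|\partial_xR\|_{X^{-3/2}}+|\dot G|\lesssim\varepsilon M,\qquad \Gamma=Z_{\dot\beta}+\dot\sigma\,\partial_cQ-\omega Q'+O_X(\delta M).\tag{14}$$
In particular $\|\Pi\Gamma\|_X\lesssim\varepsilon M$.

By the orthogonality conditions on $z$, the pairings of $v$ with $Q'$, $Q$ and $\psi e^{\pm iy}$ are $O(N+\varepsilon M)$. Hence $\|v\|_X\lesssim\|\Pi v\|_X+N+\varepsilon M$. Applying Lemma 5 to (13), we obtain
$$M\lesssim|G|+J_2*|G|+F+\varepsilon J_2*M,\qquad F=\varepsilon^2e^{-2\nu t}+N+J_2*N .$$

For $\tau\le t$, (14) gives $|G(\tau)|\le|G(t)|+C\varepsilon\int_\tau^tM$. By (9),
$$J_j*|G|\lesssim|G|+\varepsilon J_j*M,\qquad j=1,2.$$
Thus $M\lesssim|G|+F+\varepsilon J_2*M$. Convolving this with $J_1$ and using (9) gives
$$J_1*M\lesssim|G|+n+\varepsilon J_1*M .$$
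The last term is finite and can be absorbed. Since $J_2\le J_1$, we conclude that
$$M\lesssim|G|+n\lesssim\varepsilon^2.\tag{15}$$

Now pair (13) with $\eta e^{-iy}$. The term $Av$ drops out because $\mathcal L(\psi e^{-iy})=0$. Since $|\dot a-4c_*|\lesssim\delta+M$, we have $|\langle R,\psi e^{-iy}\rangle|\lesssim(\delta+M)M$. Together with (14), this shows that $b\in C^1$ and
$$\dot b=G+\frac{12}{m_0}\langle w,Q\psi e^{-iy}\rangle+O\big((\delta+M)M\big).$$
The middle term is $f$.

Since $|b-\beta|\lesssim M$, we have $G=\Lambda b+O((\delta+M)M)$. So (15) gives $M\lesssim\ell r+n$. By (5), $|\sigma|\lesssim r^2+\ell$, so $\delta+M\lesssim r+\ell+n$. Estimates (11) and (12) now follow, using (7). ∎

## 5. Proofs of Theorems 1 and 2

Differential relations for moduli are understood almost everywhere. From (5), (11) and (12),
$$\dot r=\Lambda r+O(\varepsilon\ell r+n),\tag{16}$$
$$\dot\Lambda=2\gamma r^2\Lambda+O\big(\varepsilon r^2\ell+r|f|+\varepsilon rn+n^2\big).\tag{17}$$

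**Proof of Theorem 1.** Multiply (17) by $2\Lambda$ and use Young's inequality and $\ell\lesssim\varepsilon^2$. This gives
$$\frac d{dt}\ell^2+|\gamma|r^2\ell^2\le C(|f|^2+\varepsilon^2n^2).\tag{18}$$
Hence $\|\ell r\|_{L^2}\lesssim\varepsilon^2$, and (12) gives $\|\rho\|_{L^2}\lesssim\varepsilon^3$. By (5) and (6), the real function $h=\Lambda-\lambda_*(c_+-c_*)-\gamma r^2$ is $O(\varepsilon^4)$. The other claims follow from Lemmas 8 and 9 and from $|b-\beta|\lesssim\varepsilon^2$. ∎

We record some consequences that hold under (H) alone. By (11) and (18), $\sigma$ has a limit $\sigma_\infty$, and
$$|\sigma(t)-\sigma_\infty|\lesssim\ell(t)^2+\int_t^\infty n^2.\tag{19}$$
By (18), $\ell^2$ converges, so the continuous function $\Lambda$ converges. Since $\gamma\ne0$, $r$ has a limit $r_\infty$. As $\ell r\in L^2$, we get $\Lambda(r_\infty^2,\sigma_\infty)r_\infty=0$. Finally,
$$\|u(t,\cdot+a)-\Phi_{b,\sigma}\|_{\rm loc}\lesssim\ell r+n\to0.\tag{20}$$

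For Theorem 2 we need a shadowing lemma that is uniform across the bifurcation.

**Lemma 11.** *Let $\lambda\in\mathbb R$ and $d>0$. Suppose that $\dot b=(\lambda+\gamma|b|^2+h)b+p$ on $[0,\infty)$, with $h$ real, $|h|\le d^2$ and $\|p\|_{L^1}\le d$. Then some solution of $\dot B=(\lambda+\gamma|B|^2)B$ satisfies $\sup|b-B|\le Cd$, where $C$ depends only on $\gamma$.*

*Proof.* Rescale so that $\gamma=-1$. Write $r=|b|$, $R=|B|$ and $D=|b-B|$.

*Case $\lambda\le100d^2$.* Take $B(0)=b(0)$. We have $D\le r+R$ and
$$\operatorname{Re}\big[(r^2b-R^2B)\overline{(b-B)}\big]\ge\tfrac12(r^2+R^2)D^2.$$
Hence $\dot D\le(r+R)(101d^2-D^2/4)+|p|$. So $\dot D\le|p|$ whenever $D\ge21d$, and therefore $D\le22d$.

*Case $\lambda>100d^2$.* Rescale so that $\lambda=1$ and $d<1/10$. When $r\le1/4$ we have $\dot r\ge r/2-|p|$. If $r<1/4$ for all time, integration from infinity gives $r\le d$, and we take $B=0$.

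Otherwise let $T$ be the first time at which $r\ge1/4$, and take $B(T)=b(T)$. On $[0,T)$ both $r$ and $R$ are at most $1/4$, so $\dot D\ge D/2-d^2-|p|$. Integrating backwards from $T$ gives $D\le2d^2+d$ there.

For $t\ge T$ we have $r\ge1/4-d\ge1/8$. Since $R$ tends monotonically to $1$, we also have $R(t)\le4R(\tau)$ for $T\le\tau\le t$. Moreover,
$$\frac d{dt}\frac{|r-R|}R\le-r(r+R)\frac{|r-R|}R+\frac{d^2r+|p|}R .$$
Consequently,
$$|r-R|(t)\le4\int_T^te^{-\int_\tau^tr^2}(8d^2r^2+|p|)\,d\tau\le32d^2+4d .$$
In particular $R(t)\lesssim r(\tau)$ for $T\le\tau\le t$. The argument of $B$ is constant, while $|\frac d{dt}\arg b|\le|p|/r$. So $R(t)|\arg b(t)-\arg B|\lesssim d$. ∎

**Proof of Theorem 2.** Equations (16) and (17) give
$$|\gamma|r^2\ell\le-\dot\ell+Cn,\qquad r\ell^2\le2\frac d{dt}(\Lambda r)+C(r^2\ell+n).$$
Thus $\int_0^\infty(r^2\ell+r\ell^2)\lesssim\varepsilon^2+\|n\|_{L^1}$. By (12), $|f|+|\rho|\lesssim r^2\ell+r\ell^2+n$. Lemma 9 then gives
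$$\|f+\rho\|_{L^1}\le C\varepsilon^2+C_s[q]_s.$$
Lemma 11 and Theorem 1 provide $B$.

If $r_\infty=0$, then $b\to0$. If $r_\infty>0$, then $|\frac d{dt}\arg b|\le|f+\rho|/r$ is integrable at infinity. In both cases $b$ has a limit $b_\infty$. By (20), the solution converges locally to the travelling wave $\Phi_\infty=\Phi_{b_\infty,\sigma_\infty}$. The bound on $\sigma_\infty$ follows from (6). ∎

**Comparison with [P].** The data of [P] satisfy (H) after $\varepsilon$ is enlarged by a fixed factor. They have $|b_0|\gtrsim\varepsilon$ and $[q]_1\lesssim\varepsilon^2$. Solutions of (NF) have the form
$$B(t)=B_0\big(\alpha_1(t)+\alpha_2(t)|B_0|^2\big)^{-1/2},\qquad \alpha_1>0,\ \alpha_2\ge0.$$
So $|D_{B_0}B(t)|\le|B(t)|/|B_0|\lesssim1$ when $|B_0|\asymp\varepsilon$. For these data we may therefore take $B(0)=b_0$, with error $O(\varepsilon^2)$ for all time.

## 6. Proof of Theorem 3

Let $\vartheta(x)=\log\log\log x$. Choose a smooth function $g$ that vanishes for $x\le10$ and equals $e^{i\vartheta(x)}/(x\log x)$ for $x\ge11$. Put
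$$q_1=2\operatorname{Re}\big(g(x)e^{iy}\big),\qquad q=\alpha q_1.$$
Then $|g^{(j)}(x)|\le C_j(1+|x|)^{-1-j}$, $q_1\in H^\infty$ and $[q_1]_{1/2}<\infty$. Hypothesis (H) holds with $b_0=\varepsilon$.

**Step 1: the amplitude stays away from zero.** By (6) and the definition of $c_+$, we have $\sigma=\frac{16}3\varepsilon^2+O(\varepsilon^3)$ for all $t$. At $t=0$, (5) gives $\Lambda=\lambda_*(12-K)\varepsilon^2+O(\varepsilon^3)$. Lemma 7 gives $|12-K|\le36/7$.

By (18), $\ell(t)^2\le\ell(0)^2+C\varepsilon^6$. Using (5) again,
$$|\gamma|r^2\ge\lambda_*\Big(\frac{16}3-\frac{36}7\Big)\varepsilon^2-C\varepsilon^3\gtrsim\varepsilon^2 .$$

**Step 2: the free wave.** Let $W^0(t,x,y)=q(x+t,y)$, so that $W^0_t+W^0_{xyy}=0$. The difference $D=W-W^0$ satisfies $D(0)=0$, $\|D\|_{H^1}\lesssim\varepsilon^2$, and
$$D_t+\partial_x(\Delta D+6D^2+12W^0D)=-F,\qquad F=W^0_{xxx}+12W^0W^0_x.$$
Here $|F|\lesssim(1+|x+t|)^{-3}$.

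Fix $t\ge1$. For $0\le\tau\le t$ let $\xi(\tau)=a(\tau)+(t-\tau)/2\ge t/2-1$, and let $I(\tau)=\int D^2\chi(x-\xi(\tau))$. Repeating the proof of (10) produces the additional terms
$$12\int D^2(W^0\chi'-W^0_x\chi)-2\int FD\chi .$$
The term containing $\chi'$ is absorbed because $W^0$ is small. On $x\le t/4$ the weight $\chi$ is $O(e^{-\mu t/2})$. On $x\ge t/4$ we have $|W^0_x|\lesssim t^{-2}$ and $\int_{x\ge t/4}F^2\lesssim t^{-5}$. Hence $I'(\tau)\le C(t^{-1}I+t^{-4})$, and so $I(t)\lesssim t^{-3}$.

Put $x_t=a(t)+t$ and $m(t)=\alpha|g(x_t)|\asymp\alpha/(t\log t)$. Since $g'(x)=O(x^{-2})$, we obtain
$$\big\|w(t)-2\alpha\operatorname{Re}(g(x_t)e^{iy})\big\|_{\rm loc}=O(t^{-3/2})=o(m).$$
Therefore
$$f=\kappa\,m\,e^{i\vartheta(x_t)}+o(m),\qquad \kappa=\frac{12}{m_0}\int Q\psi>0.$$
Also $n\le Cm$ for large $t$, with $C$ independent of $\varepsilon$ and $\alpha$.

**Step 3: the phase.** For large $t$, (17) gives
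$$\dot\ell\le-|\gamma|r_\infty^2\ell+Cr_\infty m.$$
Since $\dot m/m\to0$, it follows that $r\ell\le Cm$ for large $t$. Then (12) gives $|\rho|\le C\varepsilon m$, again with a uniform $C$.

Let $\varphi=\vartheta(x_t)-\arg b$, using a continuous argument. Since $\frac d{dt}\vartheta(x_t)=o(m)$, equation (12) gives
$$\dot\varphi=-\frac{\kappa m}r\big(\sin\varphi+e(t)\big),\qquad \limsup_{t\to\infty}|e(t)|\le C\varepsilon<1 .$$
For large $t$, $\varphi$ cannot cross a point of $\frac\pi2+2\pi\mathbb Z$ upwards, or a point of $-\frac\pi2+2\pi\mathbb Z$ downwards. So $\varphi$ is bounded, and $\arg b=\log\log\log t+O(1)$. The statement on limit points follows from (20).

Any solution of (NF) has the form $B=|B|e^{i\theta_0}$ with $\theta_0$ constant. There are arbitrarily large times at which $b=-re^{i\theta_0}$. At those times, the $e^{iy}$ coefficient of $u(t,\cdot+a')-Q-Z_B$ is
$$-e^{i\theta_0}\big(r\psi(\cdot+a'-a)+|B|\psi\big),$$
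up to an error of norm at most $C\varepsilon^2$. Since $\psi>0$, its norm is at least $r\|\psi\|-C\varepsilon^2\gtrsim\varepsilon$, for every $a'$. ∎

## 7. Proof of Theorem 4

Let $C_q=\varepsilon^2+\|q\|_X$. Lemma 9 and Proposition 10 give $n\lesssim C_qe^{-\nu t}$ and
$$\|u(t,\cdot+a)-\Phi_{b,\sigma}\|_X+|\dot a-4\hat c(r^2,\sigma)|+|\dot b|+|\dot\sigma|\lesssim\ell r+C_qe^{-\nu t}.\tag{21}$$
Lemma 6, applied to $u$ and the limiting travelling wave, gives
$$d(t+1)\lesssim\|u(t,\cdot+a(t))-\Phi_\infty\|_X+|a(t+1)-a(t)-4c_\infty|.\tag{22}$$
So if $\ell r=O(e^{-\kappa t})$ with $0<\kappa\le\nu$, then $d=O(e^{-\kappa t})$, and $a-4c_\infty t$ converges at the same rate.

By (16), the function $H=e^{\nu t}r$ satisfies $\dot H\ge\frac\nu2H-CC_q$ for all $t\ge0$. Hence
$$\text{either } r\lesssim C_qe^{-\nu t}\text{ for all }t\ge0,\quad\text{or } e^{\nu t}r\to\infty.\tag{23}$$

### The four cases

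*Suppose $\sigma_\infty<0$.* Then $r_\infty=0$ and $\Lambda\to(1+O(\varepsilon^2))\lambda_*\sigma_\infty$. Equation (16) gives the rate in case 1.

*Suppose $r_\infty>0$.* Then $\Lambda\to0$ and $|\gamma|r_\infty^2=(1+O(\varepsilon^2))\lambda_*\sigma_\infty$. By (17), for large $t$,
$$\dot\ell\le-(2-C\varepsilon)\lambda_*\sigma_\infty\ell+Cn.$$
This gives case 2.

*Suppose $r_\infty=0$ and $\sigma_\infty>0$.* Then $\Lambda>0$ for large $t$, so $\dot r\ge-Cn$. Thus $r(t)\le C\int_t^\infty n=O(e^{-\nu t})$, which gives case 4.

*Suppose $r_\infty=\sigma_\infty=0$.* The first alternative in (23) gives case 4. Under the second alternative $n=o(r)$, so (16) gives $\dot r/r\to0$. Hence $e^{-\nu t}=o(r^j)$ for every $j$.

Now (19) and $\ell\lesssim r^2+|\sigma|$ give $\sigma=O(r^4)$. Equation (12) becomes
$$\dot b=\gamma r^2b+O(r^4).$$
Thus $\frac d{dt}r^{-2}=2|\gamma|+O(r)$ and $\frac d{dt}\arg b=O(r^3)$. Integration gives first $r\asymp t^{-1/2}$, and then
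$$b=e^{i\theta_\infty}(2|\gamma|t)^{-1/2}+O(t^{-1}).$$
By (5) and (21),
$$\dot a=4c_*+\frac{80}3r^2+O(r^3)=4c_*+\frac{40}{3|\gamma|t}+O(t^{-3/2}).$$
With (21) and (22), this proves case 3. The four cases are mutually exclusive.

### Proof of (a)

Here $C_q\lesssim\varepsilon^2$. In case 4 the first alternative of (23) holds, so $|b_0|\lesssim\varepsilon^2$. By (21),
$$|a(t)-4c_\infty t-a_\infty|\lesssim\varepsilon^2e^{-\nu t},\qquad |a_\infty|\lesssim\varepsilon^2.$$
The function $U=u(t,\cdot+4c_\infty t+a_\infty)-Q_{c_\infty}$ therefore satisfies $\|U\|_{H^1}+e^{\nu t}\|U\|_X\lesssim\varepsilon^2$ for all $t\ge0$. Its equation is
$$U_t=AU+\partial_x\Big[\big(4(c_\infty-c_*)-12(Q_{c_\infty}-Q)\big)U-6U^2\Big].$$

Suppose that two values $b_1,b_2$ of $b_0$ give case 4. Denote the corresponding $a_\infty,c_\infty,U$ by $a_j,c_j,U_j$. Put
$$D=U_1-U_2,\qquad \Sigma=\sup_{t\ge0}e^{\nu t}\|D\|_X,\qquad \delta_0=|b_1-b_2|+|a_1-a_2|+|c_1-c_2|.$$
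By (2), $D_t=AD+F$ with $\|F\|_{X^{-3/2}}\lesssim\varepsilon^2(\Sigma+\delta_0)e^{-\nu t}$.

Integrate $\Pi D$ forwards from $0$. Since $D$ decays exponentially and $A^2=0$ on $\mathcal N$, the other component is
$$(1-\Pi)D(t)=-\int_t^\infty\big(1+(t-\tau)A\big)(1-\Pi)F(\tau)\,d\tau .$$
Lemma 5 gives
$$\Sigma\lesssim\|D(0)\|_X+\varepsilon^2(\Sigma+\delta_0),\qquad \|(1-\Pi)D(0)\|_X\lesssim\varepsilon^2(\Sigma+\delta_0).$$

On the other hand, $U_j(0)=(Q+Z_{b_j}+q)(\cdot+a_j)-Q_{c_j}$. Since $\|q\|_{X^1}\le\varepsilon^2$,
$$D(0)=Z_{b_1-b_2}+(a_1-a_2)Q'-(c_1-c_2)\partial_cQ+O_X(\varepsilon^2\delta_0).$$
The main term lies in $\mathcal N$ and has norm comparable to $\delta_0$. Hence $\Sigma\lesssim\delta_0$, and then $\delta_0\lesssim\varepsilon^2\delta_0$. So $\delta_0=0$ and $b_1=b_2$.

### Proof of (b)

Consider $u_0=Q_c+Z_{b_0}$ for $c\in[c_*-6|b_0|^2,c_*]$. These data satisfy the hypotheses of (a), with $\varepsilon$ a fixed multiple of $|b_0|$. So case 4 does not occur when $b_0$ is small. Theorem 2 gives
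$$\sigma_\infty=c-c_*+\tfrac{16}3|b_0|^2+O(|b_0|^4).\tag{24}$$
This is negative at the left endpoint and positive at the right endpoint.

We claim that $\{c:\sigma_\infty>0\}$ and $\{c:\sigma_\infty<0\}$ are relatively open. By (11), $\ell\lesssim|\Lambda(|\beta|^2,\sigma)|+n$. So (19) gives, uniformly in $c$,
$$|\sigma_\infty-\sigma(t)|\le C\Lambda(|\beta(t)|^2,\sigma(t))^2+Ce^{-2\nu t}.\tag{25}$$
Fix $c$ with $\sigma_\infty\ne0$. The limit of $\Lambda$ is either $0$ or $\Lambda(0,\sigma_\infty)$. Hence the right side of (25) tends to a limit at most $C\sigma_\infty^2<|\sigma_\infty|$. It is therefore smaller than $|\sigma(t)|$ at some finite time $t$.

At that time $\beta(t)$ and $\sigma(t)$ depend continuously on $c$, so the strict inequality persists for nearby $c$. By (25), it forces $\sigma_\infty$ to have the sign of $\sigma(t)$. This proves the claim.

By connectedness, $\sigma_\infty=0$ for some $c$. The corresponding solution is in case 3, and (24) gives the stated value of $c$. ∎

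## References

[BH] Y. Bahri, H. Hajaiej, *Normal form for transverse instability of gZK equation for the line soliton with nearly critical speed*, arXiv:2208.07896.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[Ka] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983).

[Ma] Y. Martel, *Linear problems related to asymptotic stability of solitons of the generalized KdV equations*, SIAM J. Math. Anal. 38 (2006).

[MM] Y. Martel, F. Merle, *Asymptotic stability of solitons of the subcritical gKdV equations revisited*, Nonlinearity 18 (2005), 55–80.

[MP] L. Molinet, D. Pilod, *Bilinear Strichartz estimates for the Zakharov–Kuznetsov equation and applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[MT] T. Mizumachi, N. Tzvetkov, *$L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method*, RIMS Kôkyûroku Bessatsu B49 (2014), 33–63; arXiv:1403.5321.

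[P] D. Pelinovsky, *Normal form for transverse instability of the line soliton with a nearly critical speed of propagation*, Math. Model. Nat. Phenom. 13 (2018), 23; arXiv:1706.00064.

[PW] R. Pego, M. Weinstein, *Asymptotic stability of solitary waves*, Comm. Math. Phys. 164 (1994).

[We] M. Weinstein, *Lyapunov stability of ground states of nonlinear dispersive evolution equations*, Comm. Pure Appl. Math. 39 (1986).

[Y1] Y. Yamazaki, *Stability for line solitary waves of Zakharov–Kuznetsov equation*, J. Differential Equations 262 (2017); arXiv:1605.02584.

[Y2] Y. Yamazaki, *Center stable manifolds around line solitary waves of the Zakharov–Kuznetsov equation*, arXiv:1808.07315.

[Y3] Y. Yamazaki, *Center stable manifolds around line solitary waves of the Zakharov–Kuznetsov equation with critical speed*, arXiv:2004.10088.

Numbered statements in [MT], [P] and [Y1] refer to the arXiv versions.
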